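\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\B{\mathbb{B}}\def\K{\mathbb{K}}
\def\W{\mathcal{W}}\def\H{\mathcal{H}}\def\F{\mathcal{F}}\def\G{\mathcal{G}}
\def\vt{\vartheta}\def\eps{\epsilon}
\def\Var{\textnormal{Var}}\def\Cov{\textnormal{Cov}}
\def\ngl{n^{-\infty}}

\title{\bf Nonparametric Bayesian inference for covariate-driven log-Gaussian Cox processes: optimal rates and valid credible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

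\begin{document}
\maketitle

\begin{abstract}
We consider a point pattern whose intensity depends nonparametrically on observed covariates and is modulated by an unobserved Gaussian field with unknown covariance parameters. One realisation is observed on a growing window. We prove that the exact posterior distribution recovers the covariate effect at the minimax rate. For Gaussian priors of Mat\'ern type, we then show that the whole infinite-dimensional posterior is asymptotically Gaussian in total variation. This yields frequentist guarantees for $L^2$-credible balls of optimal radius and, under undersmoothing, for credible sets in every continuous seminorm, including simultaneous bands. Under undersmoothing it also yields semiparametric efficiency. The proofs use new tests that tolerate log-normal intensities, and a localisation of the intractable likelihood that holds uniformly over a ball of functions.
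\end{abstract}

\tableofcontents

\section{Introduction}

Point patterns in forestry, ecology and epidemiology usually come with maps of explanatory variables, and the main question is how the density of points responds to them. In the standard formulation, a point process $N$ on a window $\W\subset\R^D$ and a covariate field $Z$ with values in $\R^d$ are linked by
\begin{equation}\label{Eq:Mean}
E[N(A)|Z]=\int_A\rho(Z(x))dx,\qquad A\subseteq\W,
\end{equation}
for an unknown function $\rho$.

The recorded covariates seldom explain all the spatial structure. The points remain clustered, and a Poisson likelihood then overstates the information they carry. The usual remedy is to introduce an unobserved stationary Gaussian field $U$, and to let $N$ be conditionally Poisson with intensity
\begin{equation}\label{Eq:LGCP}
\exp\big\{f(Z(x))+U(x)-\tfrac12\Var\,U(x)\big\},\qquad f=\log\rho .
\end{equation}
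This is the log-Gaussian Cox process of \cite{MSW98}. Equipped with a Gaussian prior on $f$ and a prior on the covariance parameters of $U$, it is a standard tool of applied spatial statistics \cite{RMC09,ISR12,DMRT13}.

We ask whether the resulting posterior recovers $f$ from a single pattern at the best possible rate, and whether its credible sets can be trusted. The main obstacle is that the likelihood is an integral over the values of $U$ on the whole window, and does not factorise.

\subsection{Related literature}

Kernel estimation of $\rho$ on increasing domains was shown to be consistent in \cite{G08}. For clustered patterns, the published theory mostly avoids the likelihood by means of estimating equations, e.g.~\cite{WG09}. In a semiparametric model, \cite{LPZK24} derive the efficiency bound for Poisson patterns, and show that their estimator stays asymptotically normal for non-Poisson ones.

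The closest work is by Giordano, Kirichenko and Rousseau \cite{GKR}, who initiated the nonparametric Bayesian theory for \eqref{Eq:Mean} in the Poisson case $U=0$. Among other results, they obtain minimax $L^1$-contraction rates for truncated Gaussian wavelet priors with Lipschitz links, for a smoothness exceeding $d+1$. Dolmeta and Giordano \cite{DG26} extend this to rescaled Gaussian and Besov--Laplace priors with general links, again for Poisson patterns. The frequentist validity of credible sets is posed as an open problem in \cite[Section 5.2]{GKR}, and again in \cite{DG25}.

In infinite dimensions, credible sets need not cover the truth \cite{F99}. In Gaussian conjugate models, \cite{KVZ11} showed that they do when the prior does not oversmooth. Bernstein--von Mises theorems in weak topologies and for smooth functionals are proved in \cite{CN14,CR15}, and for Hawkes processes in \cite{DR26}. These results concern models with an explicit likelihood.

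\subsection{Our contributions}

We develop the nonparametric theory for the exact posterior in model \eqref{Eq:LGCP}, in any spatial dimension.

\begin{itemize}
\item Theorem \ref{Th:Gen} gives contraction rates under the usual prior mass and entropy conditions, with no assumption on the law of $Z$. Theorem \ref{Th:GP} deduces the minimax $L^2$-rate for smoothness $\alpha>d/2$, using the exponential link and Gaussian priors that are neither truncated nor rescaled.

\item The main result, Theorem \ref{Th:BvM}, states that for $\alpha>d$ the joint posterior of $f$ and the covariance parameters is asymptotically Gaussian in total variation. No projection or weakening of the topology is involved.

\item Theorem \ref{Th:Cov} shows that credible balls, enlarged by any fixed factor $1+\delta$, have at least their nominal asymptotic coverage. This holds in $L^2$ with the rate-optimal prior, and in every continuous seminorm with an undersmoothing prior. For such priors, Theorem \ref{Th:Semi} gives exact coverage and efficiency for smooth functionals. Taking $U=0$ answers the question of \cite[Section 5.2]{GKR} for these priors.
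\end{itemize}

Several ideas in the proofs come from elsewhere. The contraction argument follows the testing approach of \cite{GvdV17}. The likelihood is localised by coupling Langevin diffusions, as for convex interface models \cite{FS97}, with exponential weights in the manner of \cite{CT73}. The use of a log-Sobolev inequality to bound the error of a Gaussian approximation is taken from the finite-dimensional work \cite{KGB}. The comparison of sampling and posterior covariances goes back to \cite{KVZ11}.

Section \ref{Sec:Model} describes the model. Section \ref{Sec:Rates} contains the contraction rates, and Section \ref{Sec:UQ} the Gaussian approximation and its consequences. Section \ref{Sec:Summary} discusses what remains open. All proofs are in the Supplementary Material.

\section{Covariate-driven Cox processes and Bayesian inference}\label{Sec:Model}

\subsection{Preliminaries and notation}

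The window is $\W=\W_n=[0,n^{1/D})^D$, where $n^{1/D}$ is an integer. It is a union of $n$ unit cubes $C_j=j+[0,1)^D$, $j\in\mathbb Z^D$. The covariates take values in $[0,1]^d$. On this set, $H^s$ is the Sobolev space and $C^s$ the H\"older--Zygmund space $B^s_{\infty\infty}$.

Parameters and their increments belong to $\B:=C([0,1]^d)\times\R^r$. For $h=(g,t)\in\B$, and $\nu$ the law of $Z(0)$, set
$$
\|h\|_\infty:=\|g\|_\infty+|t|,\qquad \|h\|^2:=\|g\|^2_{L^2(\nu)}+|t|^2 .
$$
Covering numbers are denoted by $\mathcal N$. The letters $c,C$ and the symbols $\lesssim,\simeq$ refer to constants that do not depend on $n$.

\subsection{The observation model}

Let $Z$ be a jointly measurable random field, and $\xi$ an independent Gaussian white noise on $\R^D$. For $\theta$ in a compact convex set $\Theta\subset\R^r$, define
$$
U_\theta(x):=\int q_\theta(x-y)\xi(dy),\qquad k_\theta(x):=\Cov(U_\theta(x),U_\theta(0)).
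$$
For $\vt=(f,\theta)$, and given $(Z,\xi)$, the process $N$ is Poisson with intensity $e^{\eta_\vt}$, where
$$
\eta_\vt(x):=f(Z(x))+U_\theta(x)-k_\theta(0)/2 .
$$
The data $D^{(n)}$ are the restrictions of $N$ and $Z$ to $\W_n$. The truth is $\vt_0=(f_0,\theta_0)$, with $f_0$ continuous and $\theta_0$ interior to $\Theta$. We write $P_0,E_0$ for the corresponding law and expectation, and $\rho_0=e^{f_0}$.

\begin{condition}\label{C:Latent}
The map $\theta\mapsto q_\theta\in L^2(\R^D)$ is smooth on a neighbourhood of $\Theta$. There are $a,\tau>0$ such that every $\theta$-derivative, of order $|i|\ge0$, satisfies uniformly in $\theta$ and $y$
$$
\|e^{a|\cdot|}\partial^iq_\theta\|_{L^2}\le C_i,\qquad \|\partial^iq_\theta(\cdot+y)-\partial^iq_\theta\|_{L^2}\le C_i|y|^\tau .
$$
Moreover, $k_\theta\ge0$ and $k_\theta(0)>0$. Finally, $k_\theta\ne k_{\theta_0}$ for $\theta\ne\theta_0$, and $t\cdot\nabla_\theta k_{\theta_0}\not\equiv0$ for $t\neq0$.
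\end{condition}

By Dudley's and Borell's inequalities, the fields $\partial^iU_\theta(x)$ then have continuous versions, whose suprema over $C_j\times\Theta$ have Gaussian tails.

\begin{example}[Mat\'ern fields]
Let $\hat q_\theta(u)=\sigma(\kappa^2+|u|^2)^{-s/2-D/4}$, with $\theta=(\sigma,\kappa,s)$ in a compact box of $(0,\infty)^3$. The scale, range and smoothness are thus all unknown. The two bounds hold because $\hat q_\theta$ is analytic in a strip and decays faster than $|u|^{-D/2}$ by a power. Identifiability holds because $1$, $(\kappa^2+|u|^2)^{-1}$ and $\log(\kappa^2+|u|^2)$ are linearly independent.
\end{example}

\begin{condition}\label{C:Cov}
The field $Z$ is stationary, and $\nu$ has a density that is bounded and bounded away from zero. Further, there are $c,C>0$ with the following property. If $S,T$ are unions of unit cubes, contained in a cube of side $L$ and at distance at least $s\ge1$, then the law of $(Z|_S,Z|_T)$ is within $CL^Ce^{-s^c}$ in total variation of the product of its marginals.
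\end{condition}

\begin{example}[Covariate fields]
The mixing bound holds for all fields with a finite range of dependence, such as transformed Gaussian fields with compactly supported covariance. It also holds for the Poisson--Voronoi covariates of \cite{GKR}. For these, $Z|_S$ is determined by the marked Poisson points within distance $s/3$ of $S$, except with probability $O(L^De^{-cs^D})$.
\end{example}

\begin{remark}[The Poisson model]
The results below also hold for $q=0$ and $r=0$, which is the model of \cite{GKR}. In the proofs, the steps concerning $\theta$ and $U$ are then simply omitted.
\end{remark}

\subsection{Nonparametric Bayesian inference on $(f,\theta)$}

For $B\subseteq\W$, set $\Lambda_B(\vt):=\int_B\eta_\vt dN-\int_Be^{\eta_\vt}dx$. Up to a constant, the log-likelihood is
$$
\ell_n(\vt):=\log E_\xi\big[e^{\Lambda_{\W}(\vt)}\big],
$$
where $E_\xi$ integrates over the white noise with the data held fixed. We use priors $\Pi=\Pi_f\otimes\Pi_\theta$, where $\Pi_f$ is a Borel law on $C([0,1]^d)$, and $\Pi_\theta$ has a density on $\Theta$ that is continuous and positive at $\theta_0$. The posterior is $d\Pi(\vt|D^{(n)})\propto e^{\ell_n(\vt)}d\Pi(\vt)$. The Fisher information of the observed data is the bilinear form
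$$
I_n(h_1,h_2):=E_0\big[\ell_n'(\vt_0)[h_1]\,\ell_n'(\vt_0)[h_2]\big],\qquad h_1,h_2\in\B .
$$

\section{Posterior contraction rates in global loss}\label{Sec:Rates}

\subsection{Rates in a covariate-dependent distance}

The first result is stated in the truncated empirical $L^2$-distance
$$
d_n^2(f,f_0):=\frac1n\int_{\W_n}\min\{|f-f_0|^2(Z(x)),1\}dx .
$$

\begin{theorem}\label{Th:Gen}
Assume Condition \ref{C:Latent}, and let $\eps_n\to0$ with $n\eps_n^2\ge\log n$. Suppose that for some $C_1>0$,
\begin{equation}\label{Eq:SB}
\Pi_f(\|f-f_0\|_\infty\le C_1\eps_n)\ge e^{-C_1n\eps_n^2}.
\end{equation}
Suppose also that for each $C>0$ there are $K>0$ and measurable sets $\F_n$ such that, for large $n$,
\begin{equation}\label{Eq:Sieve}
\Pi_f(\F_n^c)\le e^{-Cn\eps_n^2},\qquad \log\mathcal N(K\eps_n;\F_n,\|\cdot\|_\infty)\le Kn\eps_n^2 .
\end{equation}
Then $\Pi(d_n(f,f_0)>K_n\eps_n|D^{(n)})\to0$ in $P_0$-probability, for every $K_n\to\infty$.
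\end{theorem}

Tests based on raw counts do not have exponentially small errors here, since the counts have log-normal tails. We use bounded multiplicative statistics instead; see Lemma \ref{L:Conc}.

\begin{remark}[Adaptation]
Conditions \eqref{Eq:SB} and \eqref{Eq:Sieve} do not involve the latent field. They are verified in \cite{GKR} for a hierarchical wavelet prior, with $\eps_n=n^{-\beta/(2\beta+d)}\log n$, for H\"older functions of any smoothness $\beta>0$. That prior is therefore adaptive in the present model as well.
\end{remark}

\subsection{$L^2$-rates for Gaussian process priors}

\begin{condition}\label{C:Prior}
For some $\alpha>0$, $\Pi_f$ is a centred Gaussian measure whose reproducing kernel Hilbert space $\H$ equals $H^{\alpha+d/2}$, with an equivalent norm.
\end{condition}

Mat\'ern priors and Gaussian wavelet series are examples \cite[Chapter 11]{GvdV17}. Whenever Condition \ref{C:Prior} is in force, we set
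$$
\eps_n:=n^{-\alpha/(2\alpha+d)},\qquad p_n:=n\eps_n^2=n^{d/(2\alpha+d)} .
$$

\begin{theorem}\label{Th:GP}
Assume Conditions \ref{C:Latent}--\ref{C:Prior} with $\alpha>d/2$, and let $f_0\in C^\alpha\cap H^\alpha$. Then, for every $K_n\to\infty$, in $P_0$-probability,
$$
\Pi\big(\|f-f_0\|_{L^2}+\|e^f-\rho_0\|_{L^2}>K_n\eps_n\,\big|\,D^{(n)}\big)\to0 .
$$
\end{theorem}

\begin{remark}[Optimality]
The rate $\eps_n$ is minimax over balls of $C^\alpha\cap H^\alpha$, even if $\theta_0$ is known and $U$ is observed. Indeed, the Kullback--Leibler divergence is then $O(n\|f-f'\|_{L^2}^2)$, so the usual hypercube argument applies \cite[Section 2.6]{T09}.
\end{remark}

\section{Gaussian approximation and uncertainty quantification}\label{Sec:UQ}

\subsection{An infinite-dimensional Bernstein--von Mises theorem}

We show below that $I_n(h,h)\simeq n\|h\|^2$. On $\K:=\H\times\R^r$, consider the Hilbert norm
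$$
\|h\|_J^2:=I_n(h,h)+\|g\|_\H^2,\qquad h=(g,t).
$$
Let $\G_n$ be the probability measure on $\B$ given by
$$
d\G_n(\vt)\propto\exp\Big\{\ell_n'(\vt_0)[\vt-\vt_0]-\tfrac12I_n(\vt-\vt_0,\vt-\vt_0)\Big\}d\Pi_f(f)\,d\theta .
$$
By conjugacy, $\G_n$ is Gaussian, with the non-random Cameron--Martin space $(\K,\|\cdot\|_J)$. Its mean $\hat\vt_n$ maximises over $\K$ the expression in braces minus $\frac12\|f\|_\H^2$.

\begin{theorem}\label{Th:BvM}
Assume Conditions \ref{C:Latent}--\ref{C:Prior} with $\alpha>d$, and let $f_0\in C^\alpha\cap H^\alpha$. Then, in $P_0$-probability,
$$
\big\|\Pi(\cdot|D^{(n)})-\G_n\big\|_{TV}\to0 .
$$
\end{theorem}

The theorem covers the rate-optimal prior of Theorem \ref{Th:GP}. It also covers undersmoothing priors, since $H^{\alpha+d/2}\subset C^\alpha\cap H^\alpha$.

\subsection{Frequentist coverage of credible sets}

Let $\|\cdot\|_*$ be a non-zero continuous seminorm on $\B$, and fix $\gamma\in(0,1)$. Denote by $\bar\vt_n$ the posterior mean, and by $R_n$ the posterior $(1-\gamma)$-quantile of $\|\vt-\bar\vt_n\|_*$.

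\begin{theorem}\label{Th:Cov}
In the setting of Theorem \ref{Th:BvM}, suppose that either
\begin{itemize}
\item[(i)] $\|(g,t)\|_*=\|g\|_{L^2(\nu)}$; or
\item[(ii)] $f_0\in H^{\alpha+d/2}$, and $\|\cdot\|_*$ is arbitrary.
\end{itemize}
Then, for every $\delta>0$,
$$
\liminf_{n\to\infty}P_0\big(\|\vt_0-\bar\vt_n\|_*\le(1+\delta)R_n\big)\ge1-\gamma .
$$
In case (ii) one may take $\delta=0$ if $\|\cdot\|_*$ is the modulus of a linear functional. The radius is $O_{P_0}(\eps_n)$ in case (i), and $O_{P_0}(\eps_n\sqrt{\log n})$ for $\|(g,t)\|_*=\|g\|_\infty$.
\end{theorem}

Case (i) gives confidence balls of minimax radius. Case (ii) includes point-wise intervals and simultaneous bands for $f$, and hence for $\rho=e^f$.

\subsection{Semiparametric efficiency}

For $\psi\in L^2(\nu)$ and $b\in\R^r$, not both zero, let $\Psi(\vt):=\int\psi f\,d\nu+b\cdot\theta$.

\begin{theorem}\label{Th:Semi}
Assume Conditions \ref{C:Latent}--\ref{C:Prior} with $\alpha>d$, and let $f_0\in H^{\alpha+d/2}$. The limit $I:=\lim I_n/n$ exists, and the model is locally asymptotically normal along $\B$ with information $I$. Let $V:=\sup_{h\ne0}\Psi(h)^2/I(h,h)\in(0,\infty)$ be the resulting information bound for $\Psi$.

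Then the posterior law of $\sqrt n(\Psi(\vt)-\Psi(\bar\vt_n))$ converges to $N(0,V)$ in total variation, in $P_0$-probability. Moreover, under $P_0$,
$$
\sqrt n(\Psi(\bar\vt_n)-\Psi(\vt_0))\overset{d}{\to}N(0,V).
$$
\end{theorem}

Credible intervals for $\Psi$ therefore have asymptotically exact coverage and efficient length. No smoothness is required of $\psi$ or of the least favourable direction. Taking $\psi=0$ gives efficient inference on the covariance parameters when the covariate effect is an unknown function.

\section{Summary and outlook}\label{Sec:Summary}

A latent Gaussian field does not slow down the nonparametric recovery of a covariate effect, and the exact posterior accounts correctly for the uncertainty that the field adds. We close with the limits of these results.

\subsection{Smoothness}

The assumption $\alpha>d$ in Section \ref{Sec:UQ} amounts to $p_n^3/n\to0$, and we do not know whether it is necessary. Bands and efficiency are obtained only under undersmoothing. Adaptive credible sets would need further restrictions on $f_0$.

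\subsection{The latent field and the covariates}

The covariance of $U$ is parametric, non-negative and exponentially decaying, and $U$ is independent of $Z$. Long memory, nonparametric covariances and spatial confounding are not covered. Condition \ref{C:Cov} also asks for faster mixing than the integrable covariances allowed in \cite{GKR}, although Theorem \ref{Th:Gen} does not use it.

\appendix
\section*{Supplementary Material}
\addcontentsline{toc}{section}{Supplementary Material}

We use the following conventions. Set
$$
M=M_n:=\exp\{(\log n)^{2/3}\}.
$$
We write $x\preceq y$ if $x\le M^Cy$ for some $C$ and all large $n$; note that $M^C=n^{o(1)}$. A sequence is \emph{negligible}, written $\ngl$, if it is $O(n^{-K})$ for every $K$. We put $\mathcal E_\theta:=\exp(U_\theta-k_\theta(0)/2)$. Condition \ref{C:Latent} and the Cauchy--Schwarz inequality give $|k_\theta(x)|\lesssim e^{-a|x|}$. Distances between indices of cubes are measured in the maximum norm.

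\section{Proof of Theorem \ref{Th:Gen}}

If $\|\vt-\vt_0\|_\infty\lesssim\eps_n$ then, given $Z$, the variable $\delta(x):=\eta_\vt(x)-\eta_{\vt_0}(x)$ is Gaussian with mean and standard deviation $O(\eps_n)$. The Kullback--Leibler divergence of the data is at most that of $(N,Z,\xi)$, which is
$$
\int_\W E\big[e^{\eta_{\vt_0}}(e^\delta-1-\delta)\big]dx\lesssim n\eps_n^2 .
$$
Hence $E_0(\ell_n(\vt_0)-\ell_n(\vt))_+\lesssim n\eps_n^2$. By \eqref{Eq:SB} and $n\eps_n^2\ge\log n$, such parameters have prior mass at least $e^{-Cn\eps_n^2}$. Jensen's and Markov's inequalities then give, for large $K$,
\begin{equation}\label{Eq:Evid}
P_0\Big(\int e^{\ell_n(\vt)-\ell_n(\vt_0)}d\Pi(\vt)<e^{-Kn\eps_n^2}\Big)\lesssim1/K .
\end{equation}

Call sets $A_n$, possibly depending on $Z$, \emph{testable} if for every $C$ there are tests $\phi_n$ such that $E_0\phi_n\to0$ and, with probability tending to one,
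$$
\int_{A_n^c}E_\vt[1-\phi_n|Z]\,d\Pi(\vt)\le e^{-Cn\eps_n^2}.
$$
Finite intersections of testable sets are testable. By \eqref{Eq:Evid}, Fubini's theorem and the Cauchy--Schwarz inequality, testable sets satisfy
\begin{equation}\label{Eq:Principle}
\int_{A_n^c}w\,d\Pi(\cdot|D^{(n)})=o_{P_0}(e^{-n\eps_n^2})\qquad\text{whenever } w\ge0,\ \int w^2d\Pi\lesssim1 .
\end{equation}

It remains to show that $\{d_n(f,f_0)\le K_n\eps_n\}$ is testable. Given $C$, take $K$ and $\F_n$ from \eqref{Eq:Sieve}. Cover $\F_n\cap\{d_n(f,f_0)>K_n\eps_n\}$ by at most $e^{Kn\eps_n^2}$ sup-norm balls of radius $2K\eps_n$, centred in this set. Let $\phi_n$ be the maximum of the corresponding tests from Lemma \ref{L:TestF}. Its type I error is at most $e^{(K-cK_n^2)n\eps_n^2}$, and the integrated type II error is at most $e^{-cK_n^2n\eps_n^2}+\Pi_f(\F_n^c)$. Since $C$ is arbitrary, the claim follows. \qed

\subsection{A concentration inequality for multiplicative statistics}

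Let $Q_j\subseteq\W$ be disjoint cubes of a fixed integer side, each a union of unit cubes. For measurable $g:\W\to[0,1]$, define
$$
T_g:=\sum_j\prod_{x\in N\cap Q_j}(1-g(x)).
$$

\begin{lemma}\label{L:Conc}
Let $N$ be a Cox process with intensity $\lambda=\rho\,\mathcal E_\theta$, where $\rho:\W\to[0,\bar\rho]$ is deterministic. Uniformly in $\theta$, $\rho$ and $g$,
$$
\log Ee^{v(T_g-ET_g)}\le Cv^2\int_\W g^2dx,\qquad |v|\le c .
$$
\end{lemma}

\begin{proof}
Put $a_j:=\int_{Q_j}g\lambda$ and $b_j:=\int_{Q_j}g^2\lambda\le a_j$. Given $\xi$, the summands of $T_g$ are independent and lie in $[0,1]$. Their means are $e^{-a_j}$, and their variances are $e^{-2a_j}(e^{b_j}-1)\le1-e^{-b_j}$. Define
$$
F:=\sum_je^{-a_j},\qquad G:=\sum_j\big\{(1-e^{-a_j})^2+1-e^{-b_j}\big\}.
$$
Then $E[e^{v(T_g-F)}|\xi]\le e^{v^2G}$ for $|v|\le1$. Also $EG\le\sum_jE(a_j^2+b_j)\lesssim\int g^2$.

The Cameron--Martin gradient of a functional $\sum_j\chi(a_j)$ has squared norm $\iint k_\theta(x-y)\mu(dx)\mu(dy)$, where $\mu=\chi'(a_j)g\lambda\,dx$ on $Q_j$. By the decay of $k_\theta$, this is at most $C\sum_j(a_j\chi'(a_j))^2$. The same holds with $b_j$ in place of $a_j$. Since $ue^{-u}\le1-e^{-u}$, we get $\|\nabla F\|^2+\|\nabla G\|^2\le CG$.

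For $H(s):=\log Ee^{sG}$, the Gaussian log-Sobolev inequality yields $sH'-H\le Cs^2H'$. Integrating, $H(s)\le2sEG$ for small $s>0$. The Maurey--Pisier inequality \cite{P86} states that $Ee^{v(F-EF)}\le Ee^{\pi^2v^2\|\nabla F\|^2/8}$. Combining these bounds by the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

\subsection{Tests for the covariate effect}

\begin{lemma}\label{L:TestF}
There are $K_0,c>0$ with the following property. If $d_n(f_1,f_0)\ge K_0\eps$ and $\eps\le1$, there is a test of $\vt_0$ against $\{\|f-f_1\|_\infty\le\eps,\ \theta\in\Theta\}$ whose two errors, given $Z$, are at most $e^{-cnd_n^2(f_1,f_0)}$.
\end{lemma}

\begin{proof}
Let $g^\pm(x):=\min\{(f_1-f_0)_\pm(Z(x)),1\}$. One of these two functions, say $g$, satisfies $A:=\int g^2\ge nd_n^2(f_1,f_0)/2$. We use $T_{sg}$ with unit cubes, for a small constant $s$.

Suppose $g=g^+$. On $\{g>0\}$, every alternative has $e^{f(Z)}\ge\tilde\rho:=\rho_0(Z)e^{g-\eps}$. Since $T_{sg}$ decreases when points are added, it suffices to bound the type II error under the intensity $\tilde\rho\,\mathcal E_\theta$.

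For any bounded $\rho$, the inequalities $0\le e^{-u}-1+u\le u^2/2$ give
$$
ET_{sg}=n-s\int g\rho+O(s^2A),
$$
uniformly in $\theta$. Moreover, for $K_0$ large,
$$
\int g(\tilde\rho-\rho_0(Z))\ge cA-C\eps\sqrt{nA}\ge cA/2 .
$$
For small $s$, the mean under the alternative is thus smaller than the null mean by at least $c'A$. We reject if $T_{sg}$ falls below its null mean by more than $c'A/2$. By Lemma \ref{L:Conc}, both errors are at most $e^{-c''A}$.

If $g=g^-$, the same argument applies with $\tilde\rho:=\rho_0(Z)e^{-g+\eps}$ and the inequalities reversed.
\end{proof}

\subsection{Tests for the covariance parameters}

Let $\varphi$ be continuous and compactly supported, with $0\le\varphi\le\min\rho_0$. Set $L_\varphi(\theta):=E\exp(-\int\varphi\,\mathcal E_\theta)$. As $s\downarrow0$,
$$
L_{s\varphi}(\theta)=1-s\int\varphi+\frac{s^2}2\iint\varphi(x)\varphi(y)e^{k_\theta(x-y)}dxdy+O(s^3),
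$$
and this expansion may be differentiated in $\theta$. By polarisation, the functions $L_\varphi$ determine $k_\theta$, and their gradients determine $\nabla_\theta k_\theta$. By Condition \ref{C:Latent} and compactness, there are finitely many $\varphi_i$ such that, for all $t\in\R^r$ and $\theta\in\Theta$,
\begin{equation}\label{Eq:Ident}
\max_i|t\cdot\nabla L_{\varphi_i}(\theta_0)|\ge c|t|,\qquad \max_i|L_{\varphi_i}(\theta)-L_{\varphi_i}(\theta_0)|\ge c|\theta-\theta_0| .
\end{equation}

By stationarity, we may assume that all $\varphi_i$ are supported in one cube $Q$ of integer side. Place $n'\simeq n$ disjoint translates $Q_j=x_j+Q$ in $\W$. Let $T^{(i)}$ be the statistic $T_g$ with $g(x)=\varphi_i(x-x_j)/\rho_0(Z(x))$ on $Q_j$. Then
\begin{equation}\label{Eq:MeanT}
E_\vt[T^{(i)}|Z]=\sum_jE_\xi\exp\Big(-\int\varphi_i(x-x_j)e^{(f-f_0)(Z(x))}\mathcal E_\theta(x)dx\Big).
\end{equation}

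\begin{lemma}\label{L:TestTheta}
There is $K_1$ such that, for small $u>0$, one can test $\vt_0$ against $\{\|f-f_0\|_\infty\le u,\ |\theta-\theta_0|\ge K_1u\}$ with both errors, given $Z$, at most $Ce^{-cnu^2}$.
\end{lemma}

\begin{proof}
Under the alternative, \eqref{Eq:MeanT} equals $n'L_{\varphi_i}(\theta)+O(nu)$. Reject if $\max_i|T^{(i)}-n'L_{\varphi_i}(\theta_0)|>nu$, and apply \eqref{Eq:Ident} and Lemma \ref{L:Conc}.
\end{proof}

\section{Proof of Theorem \ref{Th:GP}}\label{App:GP}

\paragraph{Step 1: the prior.}
Let $f_{0,n}$ be the wavelet projection of $f_0$ at resolution $n^{-1/(2\alpha+d)}$. Since $f_0\in C^\alpha\cap H^\alpha$,
\begin{equation}\label{Eq:Approx}
\|f_0-f_{0,n}\|_\infty\lesssim\eps_n,\qquad\|f_0-f_{0,n}\|_{L^2}=o(\eps_n),\qquad\|f_{0,n}\|^2_\H=o(p_n).
\end{equation}
By the standard theory of Gaussian priors (\cite{VZ08}, \cite[Chapter 11]{GvdV17}), conditions \eqref{Eq:SB} and \eqref{Eq:Sieve} then hold, with
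$$
\F_n=\{f_1+f_2:\|f_1\|_\infty\le\eps_n,\ \|f_2\|_\H\le K\sqrt{p_n}\}.
$$

\paragraph{Step 2: comparison of norms.}
Equip $\K$ with any Hilbert norm satisfying $\|h\|_\K^2\simeq n\|h\|^2+\|g\|_\H^2$, and let $e_i=(g_i,t_i)$ be an orthonormal basis. The interpolation inequality $\|g\|_\infty\lesssim\|g\|_{L^2}^{2\alpha/(2\alpha+d)}\|g\|_\H^{d/(2\alpha+d)}$ gives the first two of the bounds
\begin{equation}\label{Eq:Basis}
\|h\|_\infty^2\lesssim\frac{p_n}n\|h\|_\K^2,\qquad\sup_z\sum_i(g_i(z)^2+|t_i|^2)\lesssim\frac{p_n}n,\qquad\sum_i\|e_i\|_\infty^2\lesssim1 .
\end{equation}
The third holds because, for $d/2<s<\alpha$, the embedding $\H\subset H^s$ is Hilbert--Schmidt and $H^s\subset C([0,1]^d)$.

The variance bound in Lemma \ref{L:Weak} and \eqref{Eq:Basis} yield
$$
E_0\sum_{i,l}\Big(\int_\W(g_ig_l)(Z(x))dx-n\int g_ig_l\,d\nu\Big)^2\preceq n(p_n/n)^2+\ngl .
$$
This tends to zero, as $\alpha>d/2$. The Hilbert--Schmidt norm dominates the operator norm. Hence, on $Z$-measurable events $E_n$ with $P_0(E_n)\to1$,
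\begin{equation}\label{Eq:Equiv}
\int_\W g^2(Z(x))dx+\|g\|_\H^2\simeq n\|g\|_{L^2(\nu)}^2+\|g\|_\H^2\qquad\text{for all }g\in\H .
\end{equation}

\paragraph{Step 3: conclusion.}
We may assume $K_n\le\log n$. Work on $E_n$, with $n$ so large that $K_n\ge K$. Let $f=f_1+f_2\in\F_n$ satisfy $d_n(f,f_0)\le K_n\eps_n$, and put $g:=f_2-f_{0,n}$ and $S:=\|g\|_\infty$. Then $\|f-f_0-g\|_\infty\lesssim\eps_n$, and
$$
\int_\W g^2(Z(x))dx+\|g\|_\H^2\lesssim\max(S^2,1)K_n^2p_n .
$$
By \eqref{Eq:Equiv} and \eqref{Eq:Basis}, $S^2\lesssim\max(S^2,1)K_n^2p_n^2/n$. As $K_n^2p_n^2/n\to0$, this forces $S\le1$. Therefore
\begin{equation}\label{Eq:Local}
\|f-f_0\|_{L^2}\lesssim K_n\eps_n,\qquad\|f-f_0\|_\infty\lesssim K_np_n/\sqrt n\to0 .
\end{equation}
So the set defined by \eqref{Eq:Local} is testable, and \eqref{Eq:Principle} proves the theorem. \qed

\medskip
Fix $0<c_0<(\alpha-d/2)/(2\alpha+d)$, so that $n^{-c_0}$ exceeds $p_n/\sqrt n$ by a power of $n$. By \eqref{Eq:Local} and Lemma \ref{L:TestTheta} with $u=n^{-c_0}/(1+K_1)$,
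\begin{equation}\label{Eq:An}
A_n:=\{\|\vt-\vt_0\|_\infty\le n^{-c_0}\}\quad\text{is testable.}
\end{equation}

\section{Proofs for Section \ref{Sec:UQ}}

For $h=(g,t)$, write $|h|(x):=|g(Z(x))|+|t|$, and let $\|h\|_{s,B}$ be its norm in $L^s(B,dx)$. Let $m=m_n\preceq1$ be the radius chosen in Lemma \ref{L:Loc}. Let $B_j$ be the union of the cubes $C_i\subseteq\W$ with $|i-j|\le m$. Define
$$
\Omega_n:=\Big\{\max_{C_j\subseteq\W}N(C_j)\le M\Big\},\qquad\Gamma_n:=\ell_n''(\vt_0)+I_n .
$$
The Gaussian tails of $U$ and the Poisson tail bound give $P_0(\Omega_n^c)\lesssim ne^{-c(\log M)^2}=\ngl$. The following proposition is proved in Appendix \ref{App:Lik}.

\begin{proposition}\label{P:Lik}
Assume Conditions \ref{C:Latent} and \ref{C:Cov}. The following hold uniformly over $h,h_1,h_2\in\B$.
\begin{itemize}
\item[(i)] $I_n(h,h)\simeq n\|h\|^2$.

\item[(ii)] On $\Omega_n$, if $\|h\|_\infty\le c$ and $1/s_0+1/s_1+1/s_2=1$,
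$$
|(\ell_n''(\vt_0+h)-\ell_n''(\vt_0))[h_1,h_2]|\preceq\|h\|_{s_0,\W}\|h_1\|_{s_1,\W}\|h_2\|_{s_2,\W}+\ngl\|h_1\|_\infty\|h_2\|_\infty .
$$

\item[(iii)] $E_0\Gamma_n[h_1,h_2]^2\preceq\sum_jE_0\big(\|h_1\|^2_{2,B_j}\|h_2\|^2_{2,B_j}\big)+\ngl\|h_1\|^2_\infty\|h_2\|^2_\infty$.

\item[(iv)] There is a bilinear form $I$ such that
$$
|(I_n/n-I)(h_1,h_2)|\preceq n^{-1/D}\|h_1\|\|h_2\|+\ngl\|h_1\|_\infty\|h_2\|_\infty .
$$

\item[(v)] Let $\K_n\subset\B$ be Hilbert spaces with $\|\cdot\|_\infty\le\tau_n\|\cdot\|_{\K_n}$, having orthonormal bases with $\sum_i\|e_i\|_\infty^2\lesssim1$. Let $\Delta_n\in\K_n$ represent $\ell_n'(\vt_0)$, and let $\Delta_n^G$ be centred Gaussian with the same covariance. If $\phi:\K_n\to\R$ and its first three derivatives are bounded by one, then
$$
|E_0\phi(\Delta_n)-E\phi(\Delta_n^G)|\preceq n\tau_n^3+\ngl .
$$
\end{itemize}
\end{proposition}

By (i), the bounds \eqref{Eq:Basis} hold for $\|\cdot\|_J$. From now on $(e_i)$ is $J$-orthonormal, $\|\cdot\|_J$ also denotes the dual norm, and $\Delta_n\in\K$ represents the score. Then $E_0\|\Delta_n\|_J^2=\sum_iI_n(e_i,e_i)\lesssim p_n$. Since $\alpha>d$, the ratio $p_n^3/n$ tends to zero polynomially. In particular, the bound in (v), with $\tau_n^2\simeq p_n/n$, tends to zero.

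Let $X:=\sum_i\chi_ie_i$, with $\chi_i$ independent standard normal, so that $\G_n$ is the law of $\hat\vt_n+X$. By \eqref{Eq:Basis}, the function component of $X$ has point-wise variance $O(\eps_n^2)$. Its canonical metric is H\"older, uniformly in $n$, because $\H$ embeds in a H\"older space. Dudley's bound gives
\begin{equation}\label{Eq:X}
E\|X\|^2\lesssim\eps_n^2,\qquad E\|X\|_{4,\W}^4\lesssim p_n^2/n,\qquad E\|X\|_\infty\lesssim\eps_n\sqrt{\log n}.
\end{equation}

\subsection{Proof of Theorem \ref{Th:BvM}}

We work on $\Omega_n\cap E_n$, where $\|v\|_{2,\W}\lesssim\|v\|_J$ for all $v\in\K$ by \eqref{Eq:Equiv}. We parametrise by $h=\vt-\vt_0$.

\paragraph{Step 1: the centre of $\G_n$.}
Write $\hat\vt_n-\vt_0=r_n+v_n$, with $r_n:=(f_{0,n}-f_0,0)$ and $v_n\in\K$. The first-order condition for $\hat\vt_n$ reads
$$
\langle v_n,v\rangle_J=\ell_n'(\vt_0)[v]-I_n(r_n,v)-\langle f_{0,n},g\rangle_\H,\qquad v=(g,t)\in\K .
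$$
By \eqref{Eq:Approx}, $\|v_n\|_J=O_{P_0}(\sqrt{p_n})$. Hence
$$
\|r_n+v_n\|_\infty=O_{P_0}(p_n/\sqrt n),\qquad\|r_n+v_n\|^2_{2,\W}=O_{P_0}(p_n).
$$
Together with \eqref{Eq:X}, this gives
\begin{equation}\label{Eq:L4}
\G_n(A_n)\to1\ \text{ in probability},\qquad\int\|h\|_{4,\W}^4d\G_n=O_{P_0}(p_n^3/n).
\end{equation}

\paragraph{Step 2: the remainder.}
Define
$$
R(h):=\ell_n(\vt_0+h)-\ell_n(\vt_0)-\ell_n'(\vt_0)[h]+\tfrac12I_n(h,h).
$$
By part (iii) and \eqref{Eq:Basis},
\begin{equation}\label{Eq:HS}
E_0\sum_{i,l}\Gamma_n[e_i,e_l]^2+E_0\sum_l\Gamma_n[r_n,e_l]^2\preceq p_n^2/n .
\end{equation}
Apply part (ii) with exponents $(\infty,2,2)$. With probability tending to one, for all $\vt_0+h\in A_n$ and $v\in\K$,
\begin{equation}\label{Eq:Concave}
|R''(h)[v,v]|\le|\Gamma_n[v,v]|+M^Cn^{-c_0}\|v\|_J^2\le\tfrac12\|v\|_J^2 .
\end{equation}
Part (ii) with exponents $(4,4,2)$ gives, on $A_n$,
$$
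\|R'(h)\|_J\preceq\|\Gamma_n[h,\cdot]\|_J+\|h\|_{4,\W}^2+\ngl .
$$
Under $\G_n$ we have $h=r_n+v_n+X$. By \eqref{Eq:HS}, the contributions of $r_n$ and $X$ to $\int\|\Gamma_n[h,\cdot]\|_J^2d\G_n$ are $O_{P_0}(M^Cp_n^2/n)$. That of $v_n$ is at most the squared Hilbert--Schmidt norm of $\Gamma_n$ times $\|v_n\|_J^2$. With \eqref{Eq:L4}, we obtain
\begin{equation}\label{Eq:Fisher}
\int_{A_n}\|R'(h)\|_J^2d\G_n=O_{P_0}(M^Cp_n^3/n)=o_{P_0}(1).
\end{equation}

\paragraph{Step 3: conclusion.}
Let $\G_n^A$ be $\G_n$ conditioned on $A_n$, and let $d\pi_n\propto e^Rd\G_n^A$. We use the following fact \cite[Proposition 3.1]{BL00}. If $\pi\propto e^{-W}$ on a convex subset of a Euclidean space and $W''\ge\frac12\textnormal{Id}$, then
$$
\textnormal{KL}(Q\,\|\,\pi)\le\int|\nabla\log(dQ/d\pi)|^2dQ,\qquad\Var_\pi(F)\le2\int|\nabla F|^2d\pi .
$$
By \eqref{Eq:Concave}, this applies to the coordinates $(\chi_i)_{i\le l}$ when $X$ is replaced by its $l$-th partial sum. These partial sums converge almost surely in $\B$. The boundary of $A_n$ is $\G_n$-null, and $R$ and $R'$ are bounded and continuous on $A_n$. Letting $l\to\infty$ by dominated convergence gives
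\begin{equation}\label{Eq:LSI}
\textnormal{KL}(\G_n^A\,\|\,\pi_n)\le\int\|R'\|_J^2d\G_n^A,\qquad\Var_{\pi_n}(F)\le2\|F\|_J^2\quad(F\in\B^*).
\end{equation}

By \eqref{Eq:Fisher}, \eqref{Eq:L4} and Pinsker's inequality, $\|\pi_n-\G_n\|_{TV}\to0$ in probability. The posterior conditioned on $A_n$ has density $1+o(1)$ with respect to $\pi_n$, because the density of $\Pi_\theta$ is continuous and positive at $\theta_0$. Finally, $\Pi(A_n|D^{(n)})\to1$ by \eqref{Eq:An} and \eqref{Eq:Principle}. \qed

\subsection{Proof of Theorem \ref{Th:Cov}}

Let $\sigma_n:=\sup\{\|v\|_*:\|v\|_J\le1\}$. Evaluating at a fixed $v\in\K$ with $\|v\|_*>0$ shows that $\sigma_n\gtrsim n^{-1/2}$.

Fix $0<u<1-\gamma$, and let $\varrho_n$ be the $u$-quantile of $\|X\|_*$. The supremum of the standard deviations of $F(X)$, over linear functionals $|F|\le\|\cdot\|_*$, equals $\sigma_n$. Hence $\sigma_n\lesssim\varrho_n$, and Gaussian concentration gives $(E\|X\|_*^2)^{1/2}\lesssim\varrho_n$. By Theorem \ref{Th:BvM} and Anderson's inequality,
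\begin{equation}\label{Eq:Radius}
P_0(R_n\ge\varrho_n)\to1 .
\end{equation}

We decompose
$$
\bar\vt_n-\vt_0=(\bar\vt_n-\hat\vt_n)+b_n+\Delta_n ,
$$
where $\vt_0+b_n$ minimises $I_n(\vt-\vt_0,\vt-\vt_0)+\|f\|_\H^2$ over $\K$.

\paragraph{The posterior mean.}
Suppose two laws on $\R$ are at total variation distance $\varsigma\le1/2$, and have standard deviations at most $\sigma$. A maximal coupling shows that their means differ by at most $4\sigma\sqrt\varsigma$. Apply this to the laws of $F(\vt)$, for $|F|\le\|\cdot\|_*$, under $\G_n$ and under the posterior conditioned on $A_n$. Both standard deviations are $O(\sigma_n)$, by \eqref{Eq:LSI}.

Removing the conditioning changes the posterior mean by $o_{P_0}(e^{-p_n})$ in $\B$, by \eqref{Eq:Principle} with $w=1+\|\vt-\vt_0\|_\infty$. Taking the supremum over $F$,
\begin{equation}\label{Eq:PM}
\|\bar\vt_n-\hat\vt_n\|_*=o_{P_0}(\sigma_n).
\end{equation}

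\paragraph{The bias.}
In case (i), comparison with $(f_{0,n},\theta_0)$ and \eqref{Eq:Approx} give $n\|b_n\|^2=o(p_n)$. On the other hand, take $v=(g,0)$ with $g$ a bump function at $z$ of width $n^{-1/(2\alpha+d)}$ and height one. Then $\|v\|_J^2\lesssim n/p_n$, so the function component of $X$ has variance at least $c\eps_n^2$ at every $z$. Thus $\varrho_n\gtrsim\eps_n$, and $\|b_n\|_*=o(\varrho_n)$.

In case (ii), we have $b_n\in\K$ and $\langle b_n,(g,t)\rangle_J=-\langle f_0,g\rangle_\H$. If $\|(g_n,t_n)\|_J\le1$, then $g_n$ is bounded in $\H$ and tends to zero in $L^2$. So it tends to zero weakly in $\H$. Hence
\begin{equation}\label{Eq:Bias}
\|b_n\|_J\to0,
\end{equation}
and again $\|b_n\|_*=o(\varrho_n)$.

\paragraph{The noise.}
Since $I_n(v,v)\le\|v\|_J^2$, the covariance of $\Delta_n^G$ is dominated by that of $X$. Anderson's inequality gives $P(\|\Delta_n^G\|_*\le\varrho_n)\ge u$. For $s>0$ and $v\in\K$, let
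$$
\phi(v):=P\big(\|v+sX\|_*\le(1+\delta/4)\varrho_n\big).
$$
By the Cameron--Martin formula, the $l$-th derivative of $\phi$ is $O(s^{-l})$ in the $J$-norm, uniformly in $n$. By Markov's inequality,
$$
1\{\|v\|_*\le\varrho_n\}-Cs/\delta\le\phi(v)\le1\{\|v\|_*\le(1+\delta/2)\varrho_n\}+Cs/\delta .
$$
Apply Proposition \ref{P:Lik}(v), and let $n\to\infty$ and then $s\to0$. This yields
$$
\liminf_nP_0\big(\|\Delta_n\|_*\le(1+\delta/2)\varrho_n\big)\ge u .
$$

Combining the three terms with \eqref{Eq:Radius} and letting $u\uparrow1-\gamma$ proves the coverage claim. For a linear functional, $\varrho_n$ is $\sigma_n$ times a continuous function of $u$, so the factor $1+\delta$ can be absorbed by increasing $u$. The bounds on $R_n$ follow from Theorem \ref{Th:BvM}, \eqref{Eq:PM} and \eqref{Eq:X}. \qed

\subsection{Proof of Theorem \ref{Th:Semi}}

Fix $h\in\B$. Parts (ii)--(iv) of Proposition \ref{P:Lik} give
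$$
\ell_n(\vt_0+h/\sqrt n)-\ell_n(\vt_0)=n^{-1/2}\ell_n'(\vt_0)[h]-\tfrac12I(h,h)+o_{P_0}(1).
$$
Part (v), applied to the line with unit vector $h/\sqrt n$, shows that the linear term converges in law to $N(0,I(h,h))$. This is local asymptotic normality.

By (i), $I$ extends to an inner product on $L^2(\nu)\times\R^r$ that is equivalent to the usual one. Let $\tilde h$ satisfy $I(\tilde h,\cdot)=\Psi$, so that $V=\Psi(\tilde h)$. Let $\tilde h_n=(\tilde g_n,\tilde t_n)\in\K$ satisfy $\langle\tilde h_n,\cdot\rangle_J=n\Psi$. For fixed $h'=(g',t')\in\K$ and any $v=(g,t)\in\K$,
$$
n^{-1}\langle\tilde h_n-h',v\rangle_J=I(\tilde h-h',v)+(I-I_n/n)(h',v)-n^{-1}\langle g',g\rangle_\H .
$$
By (iv) and \eqref{Eq:Basis}, it follows that $\limsup_nn^{-1/2}\|\tilde h_n-h'\|_J\lesssim\|\tilde h-h'\|$. As $\K$ is dense, $\|\tilde h_n-\tilde h\|\to0$ and $\|\tilde g_n\|_\H^2=o(n)$.

So $w_n:=\tilde h_n/\sqrt n$ satisfies $\|w_n\|_J^2=\Psi(\tilde h_n)\to V$ and $I_n(w_n,w_n)\to V$. Under $\G_n$, the variable $\sqrt n\Psi(\vt-\hat\vt_n)$ is $N(0,\|w_n\|_J^2)$. Moreover,
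$$
\sqrt n\Psi(\hat\vt_n-\vt_0)=\langle w_n,\Delta_n\rangle_J+\langle w_n,b_n\rangle_J ,
$$
which converges in law to $N(0,V)$ by (v) and \eqref{Eq:Bias}. Theorem \ref{Th:BvM} and \eqref{Eq:PM}, with $\|\cdot\|_*=|\Psi|$, complete the proof. \qed

\section{Localisation of the likelihood}\label{App:Lik}

In this appendix, $\vt$ ranges over a fixed small $\|\cdot\|_\infty$-ball around $\vt_0$, and all bounds are uniform over it. We often drop $\vt$ and $\theta$ from the notation. For a union $B\subseteq\W$ of unit cubes, $\langle\cdot\rangle_B$ is the expectation over $\xi$ with weight proportional to $e^{\Lambda_B(\vt)}$, the data being fixed. This weight is a log-concave function of $\xi$. Set
$$
\Xi_B:=1+\sup_Be^{\eta}+\max_{1\le|i|\le3}\sup_B|\partial_\theta^i\eta| .
$$

We shall use a finite-dimensional approximation. Choose an orthonormal basis of $L^2(\R^D)$ whose elements are each supported in one unit cube, and keep the first $l$ coordinates of $\xi$. By the It\^o--Nisio theorem, the resulting fields and their $\theta$-derivatives converge almost surely, uniformly on $\W$, as $l\to\infty$. By Jensen's inequality, their suprema have exponential moments of all orders, bounded in $l$. Since $\Lambda_B\le N(B)\sup_B|\eta|$, the expectations $\langle\cdot\rangle_B$ used below converge as well. The same domination justifies differentiating them in $\vt$.

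\subsection{Bounds on the latent field given the data}

\begin{lemma}\label{L:Apriori}
There is $C_0$ such that, if $N(C_j)\le M$ for all $C_j\subseteq B$, then for every fixed $s\ge1$,
$$
\big\langle\Xi_B^s1\{\Xi_B\ge M^{C_0}\}\big\rangle_B\le\ngl,\qquad\text{and hence}\qquad\langle\Xi_B^s\rangle_B\preceq1 .
$$
\end{lemma}

\begin{proof}
Harg\'e's inequality \cite{H04} states the following. If $\mu$ has a log-concave density with respect to a centred Gaussian measure $\mu_0$ and has mean $\bar\xi$, then $\int\Phi(\xi-\bar\xi)d\mu\le\int\Phi\,d\mu_0$ for all convex $\Phi\ge0$. It follows that
\begin{equation}\label{Eq:Fluct}
\langle e^{cY^2}\rangle_B\lesssim n,\qquad Y:=\max_{|i|\le3}\sup_B|\partial^iU-\langle\partial^iU\rangle_B| .
\end{equation}
Put $u(x):=\langle U(x)\rangle_B$ and $\bar\lambda(x):=\langle e^{\eta(x)}\rangle_B$. Jensen's and Harg\'e's inequalities give $\bar\lambda\simeq e^u$ on $B$. Gaussian integration by parts gives
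\begin{equation}\label{Eq:IBP}
\langle\partial^iU(x)\rangle_B=\int_B\Cov(\partial^iU(x),U(y))\,\big(N(dy)-\bar\lambda(y)dy\big),
\end{equation}
where the covariance is $O(e^{-a|x-y|})$.

Choose $\delta_0$ such that $k\ge c>0$ on the ball of radius $\delta_0$. If $u(x)\ge0$ at some $x\in B$, then \eqref{Eq:IBP} and $k\ge0$ imply
$$
c\int_{B\cap\{|y-x|\le\delta_0\}}\bar\lambda\,dy\le\int_Bk(x-y)N(dy)\lesssim M .
$$
A subset of $B$ of diameter at most $\delta_0$ either contains such a point, or has $\bar\lambda\lesssim1$ throughout. Therefore $\int_{C_j}\bar\lambda\lesssim M$ for all $C_j\subseteq B$. By \eqref{Eq:IBP}, $|\langle\partial^iU\rangle_B|\lesssim M$.

Next, let $x,x'$ lie in the same unit cube. Taking the geometric mean of the H\"older and decay bounds for $k$,
$$
|k(x-y)-k(x'-y)|\lesssim|x-x'|^{\tau/2}e^{-a|x-y|/2}.
$$
So \eqref{Eq:IBP} also gives $|u(x)-u(x')|\lesssim M|x-x'|^{\tau/2}$. Thus $u\ge u(x)-C$ on a part of the cube of volume at least $cM^{-2D/\tau}$. Since $\int_{C_j}e^u\lesssim M$, we obtain $e^{u(x)}\lesssim M^{1+2D/\tau}$.

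Altogether $\Xi_B\le M^Ce^Y$. By \eqref{Eq:Fluct}, $\langle e^{sY}1\{Y\ge\log M\}\rangle_B\lesssim nM^se^{-c(\log M)^2}=\ngl$, which proves the lemma.
\end{proof}

\subsection{Locality of the score}

For $h=(g,t)$, the score is
$$
\ell_n'(\vt)[h]=\int_\W g(Z)dN+\sum_j\langle s_j[h]\rangle_\W,\qquad
s_j[h]:=\int_{C_j}t\cdot\nabla_\theta\eta\,dN-\int_{C_j}(g(Z)+t\cdot\nabla_\theta\eta)e^\eta dx .
$$

\begin{lemma}\label{L:Loc}
There is an integer $m$ with $M\le m\preceq1$ such that, on $\Omega_n$, for all $j$ and $h$,
$$
|\langle s_j[h]\rangle_\W-\langle s_j[h]\rangle_{B_j}|\le\ngl\|h\|_\infty .
$$
\end{lemma}

\begin{proof}
Let $R:=M^{C_0+1}$ and $m:=\lceil RM\rceil$. Let $\omega$ be the function equal to $\omega_i:=e^{-|i-j|/R}$ on $C_i$. Write $Q\zeta:=q*\zeta$, and $|\zeta|_i:=\|\zeta\|_{L^2(C_i)}$.

\emph{Weighted bounds.} For $x\in C_i$ we have $|Q(1_{C_{i'}}\zeta)(x)|\lesssim e^{-a|i-i'|}|\zeta|_{i'}$. Also,
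$$
|\omega_{i'}^2-\omega_i^2|\le2\omega_i\omega_{i'}R^{-1}|i-i'|e^{|i-i'|/R}.
$$
Put $\mathsf a_i:=\sum_{i'}e^{-a|i-i'|/2}\omega_{i'}|\zeta|_{i'}$, so that $\sum_i\mathsf a_i^2\lesssim\|\omega\zeta\|_{L^2}^2$. For large $n$ and $x\in C_i$, we obtain
\begin{equation}\label{Eq:Weights}
\omega_i|Q\zeta(x)|\lesssim\mathsf a_i,\qquad|Q(\omega^2\zeta)(x)|\lesssim\omega_i\mathsf a_i,\qquad|Q(\omega^2\zeta)(x)-\omega_i^2Q\zeta(x)|\lesssim\frac{\omega_i\mathsf a_i}R .
\end{equation}
The first bound also holds with $q$ replaced by its $\theta$-derivatives.

\emph{The coupling.} We work in the $l$-dimensional approximation, whose state space is invariant under multiplication by $\omega$. For $B=\W$ and $B=B_j$, consider the Langevin diffusions
$$
d\xi_s=(-\xi_s+\nabla\Lambda_B(\xi_s))ds+\sqrt2\,d\beta_s,
$$
driven by the same Brownian motion $\beta$. Their potentials are smooth and strongly convex, so they do not explode, and they leave $\langle\cdot\rangle_B$ invariant. We start each of them from its invariant law.

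Denote the two processes by $\xi_s$ and $\xi_s'$, and their intensities by $\lambda$ and $\lambda'$. Set $\zeta:=\xi_s-\xi_s'$ and $\Xi:=\max\{\Xi_\W(\xi_s),\Xi_{B_j}(\xi_s')\}$. The noise cancels in $\zeta$, so
$$
\frac12\frac d{ds}\|\omega\zeta\|_{L^2}^2=-\|\omega\zeta\|_{L^2}^2-\int_{B_j}Q(\omega^2\zeta)(\lambda-\lambda')dx+\int_{\W\setminus B_j}Q(\omega^2\zeta)(dN-\lambda dx).
$$

On $B_j$ we have $\lambda-\lambda'=\tilde\lambda\,Q\zeta$, with $0\le\tilde\lambda\le\Xi$. The contribution $-\omega^2\tilde\lambda(Q\zeta)^2$ is non-positive. By \eqref{Eq:Weights}, the second term on the right is therefore at most $C(\Xi/R)\|\omega\zeta\|_{L^2}^2$. If $\Xi<M^{C_0}$, this is at most $\frac14\|\omega\zeta\|_{L^2}^2$. If $\Xi\ge M^{C_0}$, we bound the second term instead by $C\sqrt n\,\Xi\|\omega\zeta\|_{L^2}$.

Outside $B_j$ we have $\omega\le e^{-M}$. So the third term is at most $C\sqrt ne^{-M}(M+\Xi)\|\omega\zeta\|_{L^2}$. By Young's inequality,
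$$
\frac d{ds}\|\omega\zeta\|_{L^2}^2\le-\|\omega\zeta\|_{L^2}^2+Cn\big(\Xi^21\{\Xi\ge M^{C_0}\}+e^{-2M}(M+\Xi)^2\big).
$$
Both marginals are stationary, so Lemma \ref{L:Apriori} bounds the expectation of the last term at all times, once $l$ is large. Gr\"onwall's inequality gives
$$
\limsup_{l\to\infty}\limsup_{s\to\infty}E\|\omega\zeta\|_{L^2}^2\le\ngl .
$$

\emph{Conclusion.} Since $\omega_j=1$, the first bound in \eqref{Eq:Weights} yields
$$
|s_j[h](\xi_s)-s_j[h](\xi_s')|\lesssim\|h\|_\infty(M+\Xi^2)\|\omega\zeta\|_{L^2}.
$$
Take expectations, apply the Cauchy--Schwarz inequality, and let $s\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Sums of local statistics}

\begin{lemma}\label{L:Weak}
Assume Conditions \ref{C:Latent} and \ref{C:Cov}. Let $Y_j$ be centred random elements of a separable Hilbert space, with $Y_j$ a function of $(Z,N)|_{B_j}$ and $\|Y_j\|\le K$. Then $S:=\sum_jY_j$ satisfies
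$$
E_0\|S\|^2\preceq\sum_jE_0\|Y_j\|^2+\ngl K^2 .
$$
If $S^G$ is centred Gaussian with the covariance of $S$, and $\phi$ is as in Proposition \ref{P:Lik}(v), then
$$
|E_0\phi(S)-E\phi(S^G)|\preceq nK^3+\ngl(K+K^2).
$$
\end{lemma}

\begin{proof}
Replacing $q$ by $q1_{\{|\cdot|\le m\}}$ changes the intensity by $O(ne^{-am})$ in $L^1(P_0\otimes dx)$. So the original and the modified point processes can be coupled to agree on $\W$, except with negligible probability. Given $Z$, the modified process has independent restrictions to sets more than $2m$ apart, and the law of each depends only on $Z$ over that set.

Together with Condition \ref{C:Cov}, this shows the following. The restrictions of $(Z,N)$ to two unions of unit cubes in $\W$, at distance at least $3m$, are independent up to a negligible error in total variation. The first claim follows, since only pairs with $|i-j|\le6m$ contribute more than $\ngl K^2$.

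For the second claim we combine Slepian's interpolation with Stein's argument, as in \cite{R13}. Take $S^G$ and a copy $(Y_j^*)$ of $(Y_j)$ independent of each other and of the data. With $S_u:=\sqrt uS+\sqrt{1-u}\,S^G$, Gaussian integration by parts gives
$$
2\frac d{du}E\phi(S_u)=u^{-1/2}\sum_jE\phi'(S_u)[Y_j]-\sum_{j,i}E\phi''(S_u)[Y_j^*,Y_i^*].
$$
Let $T_j$ and $T_j'$ be the sums of $Y_i$ over $|i-j|\le6m$ and $|i-j|\le12m$, respectively. By Taylor's formula,
$$
E\phi'(S_u)[Y_j]=E\phi'(S_u-\sqrt uT_j)[Y_j]+\sqrt u\,E\phi''(S_u-\sqrt uT_j')[Y_j,T_j]+O(\sqrt u\,m^{2D}K^3).
$$
The first term is $\ngl K$, by near-independence and centring. In the second term, $(Y_j,T_j)$ may be replaced by its independent copy at cost $\ngl K^2$. After that, $S_u-\sqrt uT_j'$ may be replaced by $S_u$ at cost $O(m^{2D}K^3)$.

The resulting terms cancel those of the double sum with $|i-j|\le6m$. The remaining terms of the double sum are $\ngl K^2$. Summing over $j$ and integrating over $u\in(0,1)$ proves the claim.
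\end{proof}

\subsection{Proof of Proposition \ref{P:Lik}}

\paragraph{Part (i).}
The score is the conditional expectation, given the data, of the complete-data score
$$
\int_\W(g(Z)+t\cdot\nabla_\theta\eta)(dN-e^\eta dx).
$$
The variance of the latter is $O(n\|h\|^2)$, which gives the upper bound.

For the lower bound, let $I^Z:=E_0[\ell_n'(\vt_0)[h]^2|Z]$ and $A:=\int_\W g^2(Z(x))dx$. We use the Cram\'er--Rao inequality, given $Z$, along the path $\vt_0+sh$. The statistic $\int g(Z)dN$ has variance $O(A)$, and the derivative of its mean is $\int(g^2\rho_0)(Z)dx\gtrsim A$. Hence $I^Z\gtrsim A$.

The statistics $T^{(i)}$ have variance $O(n)$ by Lemma \ref{L:Conc}. By \eqref{Eq:MeanT}, the derivatives of their means are $n'\,t\cdot\nabla L_{\varphi_i}(\theta_0)+O(\sqrt{nA})$. With \eqref{Eq:Ident}, this gives $n|t|\lesssim\sqrt{nI^Z}+\sqrt{nA}$. Thus $I^Z\gtrsim A+n|t|^2$, and we take expectations.

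\paragraph{Local derivative bounds.}
Let $S_j(\vt)[h]:=\langle s_j[h]\rangle_{B_j}$, and let $\Omega_{n,j}$ be the event that $N(C_i)\le M$ for all $C_i\subseteq B_j$. Derivatives in $\vt$ obey the rule
$$
\partial\langle F\rangle_B=\langle\partial F\rangle_B+\Cov_B(F,\partial\Lambda_B).
$$
Inside the covariance we may replace $\Lambda_B$ by $\tilde\Lambda_B:=\Lambda_B-\int_Bf(Z)dN$, since the subtracted term does not depend on $\xi$.

If the counts in the cubes of $B$ are at most $M$, then the derivative of $\tilde\Lambda_B$ in at most three directions $h_i$ is bounded by $CM\Xi_B^4\int_B\prod_i|h_i|dx$. Note also that $s_j[h]=\tilde\Lambda_{C_j}'[h]$. Lemma \ref{L:Apriori}, H\"older's inequality and $|B_j|\preceq1$ therefore give, on $\Omega_{n,j}$,
\begin{equation}\label{Eq:Sj}
|S_j[h]|\preceq\|h\|_\infty,\qquad|S_j'[h_1,h_2]|\preceq\|h_1\|_{2,B_j}\|h_2\|_{2,B_j},\qquad|S_j''[h_0,h_1,h_2]|\preceq\prod_{i=0}^2\|h_i\|_{s_i,B_j},
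\end{equation}
whenever $\sum_i1/s_i=1$. The same computation with $B=\W$ gives the crude bound $|\ell_n'''[h_0,h_1,h_2]|\preceq n^3\prod_i\|h_i\|_\infty$ on $\Omega_n$.

\paragraph{Part (ii).}
Work on $\Omega_n$, with $\|h_1\|_\infty,\|h_2\|_\infty\le1$. For small $|s|$, let
$$
e(s):=\ell_n'(\vt+sh_2)[h_1]-\int g_1(Z)dN-\sum_jS_j(\vt+sh_2)[h_1].
$$
Lemma \ref{L:Loc} gives $|e|\le\ngl$, and the preceding bounds give $|e''|\le n^4$. Now $|e'(0)|\le2\sup|e|/s+s\sup|e''|$, and we may take $s$ to be any negative power of $n$. Hence $e'(0)$ is negligible. By homogeneity,
\begin{equation}\label{Eq:Hess}
\Big|\ell_n''(\vt)[h_1,h_2]-\sum_jS_j'(\vt)[h_1,h_2]\Big|\le\ngl\|h_1\|_\infty\|h_2\|_\infty .
\end{equation}
Integrate the last bound of \eqref{Eq:Sj} along the segment from $\vt_0$ to $\vt_0+h$. Then sum over $j$ by H\"older's inequality, noting that each unit cube lies in at most $(2m+1)^D\preceq1$ of the sets $B_j$. This proves (ii).

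\paragraph{Parts (iii) and (v).}
Define the local statistics
$$
Y_j^{(1)}[h]:=\Big(\int_{C_j}g(Z)dN+S_j(\vt_0)[h]\Big)1_{\Omega_{n,j}},\qquad Y_j^{(2)}[h_1,h_2]:=S_j'(\vt_0)[h_1,h_2]1_{\Omega_{n,j}} .
$$
At $\vt_0$, $\langle\cdot\rangle_\W$ is the conditional expectation given the data. By Jensen's inequality, for directions of unit sup-norm, $\ell_n'(\vt_0)$ and $\ell_n''(\vt_0)$ have fourth moments bounded by a power of $n$. Their second moments over $\Omega_n^c$ are thus negligible. With Lemma \ref{L:Loc} and \eqref{Eq:Hess}, this gives
\begin{equation}\label{Eq:L2}
\begin{split}
\Big\|\ell_n'(\vt_0)[h]-\sum_jY_j^{(1)}[h]\Big\|_{L^2(P_0)}&\le\ngl\|h\|_\infty,\\
\Big\|\ell_n''(\vt_0)[h_1,h_2]-\sum_jY_j^{(2)}[h_1,h_2]\Big\|_{L^2(P_0)}&\le\ngl\|h_1\|_\infty\|h_2\|_\infty .
\end{split}
\end{equation}
The identities $E_0\ell_n'(\vt_0)=0$ and $E_0\ell_n''(\vt_0)=-I_n$ follow from their complete-data versions. So (iii) follows from \eqref{Eq:L2}, \eqref{Eq:Sj} and the first claim of Lemma \ref{L:Weak}.

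For (v), let $Y_j\in\K_n$ represent $Y_j^{(1)}-E_0Y_j^{(1)}$. By \eqref{Eq:Sj}, $\|Y_j\|_{\K_n}\preceq\tau_n$. Summing the squares of the first bound in \eqref{Eq:L2} over the basis gives $E_0\|\Delta_n-\sum_jY_j\|_{\K_n}^2\le\ngl$. The covariances of $\Delta_n$ and $\sum_jY_j$ therefore differ negligibly in trace norm, and so do the expectations of $\phi$ under the two Gaussian laws. The second claim of Lemma \ref{L:Weak} now gives (v).

\paragraph{Part (iv).}
By stationarity, $-E_0Y_j^{(2)}$ equals one and the same form $\iota_n$ for all $j$ at distance more than $m$ from the boundary of $\W$. There are $O(mn^{1-1/D})$ other indices. For every $j$, \eqref{Eq:Sj} gives $|E_0Y_j^{(2)}[h_1,h_2]|\preceq\|h_1\|\|h_2\|$. By \eqref{Eq:L2}, the difference $I_n/n-\iota_n$ satisfies the bound in (iv).

All the estimates of this appendix remain valid, with the same $M_n$ and $m_n$, for the windows $\W_{\tilde n}$ with $n\le\tilde n\le2^Dn$. Hence $I_{\tilde n}/\tilde n-I_n/n$ satisfies the same bound. Summing these bounds over successive doublings of the side length shows that $I_n/n$ converges, with the stated error. \qed

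\end{document}
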